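\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\Guess}{\textsc{Guess}}

\title{\textbf{Information and Computational Limits of Joint Community Detection and Infinite Group Synchronization on Arbitrary Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In synchronization with outliers, each node of a graph carries an unknown group element. Each edge reports the ratio of its endpoints with probability $p$, and a uniformly random element otherwise. In the joint problem the nodes also belong to $K$ hidden communities, and all edges between communities are outliers. Consistent cycles reveal reliable edges, but in a sparse graph these cycles are long and appear too costly to find. We show that they can be found efficiently. For $K=1$, constant $p$, every infinite compact group and \emph{every} sequence of graphs, weak recovery satisfies
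$$\text{information threshold}\;=\;\text{polynomial-time threshold}\;=\;\text{percolation threshold}.$$
Moreover, from data at rate $p$ one can sample in polynomial time from the posterior at any fixed rate $p'<p$. For $K\ge2$ the limit is given by site--bond percolation, and it is reached in polynomial time once an arbitrarily small constant fraction of the community labels is revealed. On the sparse stochastic block model no labels are needed, and we determine the weak recovery thresholds. The algorithm tolerates inverse-polynomial noise and applies to finite groups of large polynomial order. For small $p$, the exponent of its running time is optimal up to a constant among algorithms that treat the group as a black box.
\end{abstract}

\section{Introduction}

Group synchronization asks for unknown group elements $g_v^*$, one at each node of a graph, given measurements of their ratios along the edges. In structure from motion and cryo-electron microscopy, a main difficulty is that many measurements are outliers. When the data are heterogeneous, the nodes also fall into hidden communities, and a measurement between two communities carries no information about the ratio. This leads to the joint problem of community detection and synchronization \cite{FKZ1,FKZ2}.

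Fan and Zhao \cite{FZ} found the exact recovery threshold of the joint problem for a fixed finite group, on a two-community stochastic block model (SBM) of logarithmic degree. They traced the advantage of maximum likelihood over known relaxations to \emph{cycle consistency}: the measurements multiply to the identity around a cycle of reliable edges, and rarely around any other cycle. They conjectured that, as the group grows, the limit becomes a matter of connectivity alone. They also pointed out the obstacle to using this fact. Sparse graphs have few short cycles, and long cycles are too numerous to check. Infinite groups, weak recovery, and an efficient way of checking cycles were left open.

Measurement graphs in applications are seldom random, so we ask the following for an arbitrary graph.
\begin{enumerate}
\item \textit{When the group is infinite, how many outliers can be tolerated?}
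\item \textit{Can this limit be reached in polynomial time?}
\end{enumerate}

\subsection{Our contribution}

Call the reliable edges \emph{inliers}. They form a percolation on the measurement graph, and no estimator can relate two nodes in different inlier components. We prove that this is the only obstruction, both statistically and computationally.
\begin{itemize}
\item[(i)] On every graph, a constant fraction of the group elements can be recovered in polynomial time as soon as the inlier percolation is strictly supercritical (Theorems~\ref{thm:upper} and~\ref{thm:lower}). We assume no degree bound, no expansion and no randomness in the graph. For $K\ge 2$ we assume that a small constant fraction of the community labels is revealed.
\item[(ii)] For $K=1$, at the cost of an arbitrarily small fraction of the inliers, the whole posterior distribution can be sampled in polynomial time (Theorem~\ref{thm:post}).
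\item[(iii)] On the SBM with edge probabilities $a/n$ and $b/n$, with no revealed labels, the threshold for the group elements is $a=K$, whatever $b$ is. For $K=2$ we also find the threshold for the communities (Theorem~\ref{thm:sbm}).
\item[(iv)] If the inlier rate $p$ exceeds the threshold by a factor $1+\eps$, black-box algorithms can need time $n^{\Omega(\eps^{-1}\log(1/p))}$ (Theorem~\ref{thm:generic}). For $p\le\eps$ this matches our algorithm.
\end{itemize}
The main results are (i) and (ii). They concern the boundary of polynomial time: the exponents are large, and we make no claim of practicality.

\subsection{Organization}

Section~\ref{sec:prelim} defines the model, Section~\ref{sec:main} states the results, and Section~\ref{sec:disc} discusses them. Section~\ref{sec:tools} contains the tools. The theorems are proved in Sections~\ref{sec:pfupper}--\ref{sec:pfgeneric}.

\subsection{Related works}

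The outlier model was introduced by Singer \cite{Singer}, who showed that on the complete graph the spectral method needs $p$ of order $n^{-1/2}$, far above the information limit; see also \cite{RG}. Information limits for exact recovery on general graphs were studied in \cite{ABBS,CSG}. Weak recovery was studied on grids in \cite{AMMSS}. On general graphs, the information-percolation bounds of Abbe and Boix-Adser\`a \cite{AB} and of Polyanskiy and Wu \cite{PW} show that weak recovery is impossible below a percolation threshold. Our converse is an elementary case of that principle. Our contribution is the matching algorithm.

Cycle consistency is a standard outlier filter in computer vision \cite{ZKP}. The closest algorithmic guarantees are those of Lerman and Shi \cite{LS}, who use triangles, and of Li, Shi and Lerman \cite{LSL}, who use cycles of any fixed length. See \cite{HL} for recent work on permutations. For Gaussian noise, there is low-degree evidence that the spectral threshold cannot be beaten efficiently with a limited number of frequencies \cite{KBK,Li}. In the SBM, that threshold can be beaten when the number of communities is a large enough power of $n$ \cite{CMSW}.

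Our proofs draw on several earlier ideas. Lemma~\ref{lem:first} is a monotone relative of the decision list compression theorem of Lovett, Wu and Zhang \cite{LWZ}. We need a version with an arbitrary planted set, and give a short direct proof. Preparing for an unknown random subgraph by solving the problem on simulated ones is in the spirit of Goemans and Vondr\'ak \cite{GV}. We also use sprinkling \cite{AKS}, the counting behind the Moore bound, the forest sampler of \cite{ALOVV}, and Shoup's method for generic groups \cite{Shoup}.

\subsection{Notations}

Throughout, $G=(V,E)$ is a simple graph with $n\ge3$ nodes, and logarithms are natural. Subgraphs are identified with their edge sets. For $H\subseteq E$, we write $B(H)$ for the union of the cycles of $H$, that is, $H$ without its bridges. For $F\subseteq J\subseteq E$, the \emph{clusters} of $F$ are the connected components of $(V,F)$, singletons included. The multigraph $J/F$ has these clusters as vertices and $J\setminus F$ as edges. Loops and pairs of parallel edges count as cycles. Constants in $O(\cdot)$ inside exponents are absolute.

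\section{Preliminary}
\label{sec:prelim}

\subsection{Statistical model}

Let $\mathcal G$ be an infinite compact metrizable group, such as $\mathrm{SO}(2)$ or $\mathrm{SO}(3)$. Its Haar probability measure has no atoms. Fix $K\ge1$ and $p,\eta\in(0,1]$. All the following choices are independent.
\begin{itemize}
\item Each node $v$ has a uniform label $\kappa_v^*\in\{1,\dots,K\}$ and a Haar element $g_v^*$.
\item Each edge is \emph{clean} with probability $p$. It is an \emph{inlier} if it is clean and its endpoints have the same label. Let $H$ be the set of inliers.
\item On an inlier $uv$ we observe $g_{uv}=g_u^*(g_v^*)^{-1}$. On any other edge $g_{uv}$ is a Haar element. We put $g_{vu}=g_{uv}^{-1}$.
\item Each label $\kappa_v^*$ is \emph{revealed} with probability $\eta$.
\end{itemize}
The estimator sees $G$, the measurements and the revealed labels. The case $K=1$ is the usual outlier model. There the labels are trivial, and we set $\eta=1$. Multiplication, inversion, comparison and Haar sampling of group elements have unit cost.

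\subsection{Evaluation measurement}

The elements are identifiable only up to a common right factor, so we measure an estimate $\hat g$ by
$$\ov(\hat g):=\frac1n\max_{h\in\mathcal G}\#\{v:\hat g_v=g_v^*h\}.$$
\emph{Weak recovery} along a sequence of graphs means $\liminf_n\EE\,\ov(\hat g)>0$.

For $\eps\in[0,1)$, let $H^\eps$ be obtained from $H$ by deleting each edge independently with probability $\eps$. If $K\ge2$, we also select each node independently with probability $\eps$ and delete the edges at the selected nodes. Define
$$\tau_{uv}^\eps:=\PP(u\text{ and }v\text{ are connected in }H^\eps),\qquad \bar\tau^\eps:=\frac1{n^2}\sum_{u,v\in V}\tau^\eps_{uv}.$$
Thus $\bar\tau^\eps$ is bounded away from zero exactly when the largest component of $H^\eps$ has expected size $\Omega(n)$.

\section{Main results}
\label{sec:main}

\subsection{Weak recovery on arbitrary graphs}

For $\eps\in(0,1)$, put
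\begin{equation}\label{eq:gamma}
\gamma:=\frac1{\eps\eta}\log\frac{8K}{p\eps}>2.
\end{equation}

\begin{theorem}[Upper bound]\label{thm:upper}
There is a randomized algorithm with running time $n^{O(\gamma)}$ that has the following properties on every graph $G$.
\begin{itemize}
\item[(a)] It draws the deletions that define $H^\eps$, and outputs $B(H^\eps)$ with probability at least $1-2/n$.
\item[(b)] It outputs an estimate $\hat g$ with
$$\EE\,\ov(\hat g)\ge(\bar\tau^\eps/4)^{27\gamma}-2/n .$$
\end{itemize}
\end{theorem}

Each component of $B(H^\eps)$ lies in one community, and its measurements determine its group elements up to a common factor. So (a) solves the joint problem on every $2$-edge-connected component of $H^\eps$.

\begin{theorem}[Lower bound]\label{thm:lower}
Every estimator, even one that is given $H$ and all the labels, satisfies $\EE[\ov(\hat g)^2]\le\bar\tau^0$.
\end{theorem}

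\paragraph{Phase transition.}
Fix any sequence of graphs $G_n$. Call a percolation on it \emph{supercritical} if its largest component has expected size $\Omega(n)$. For $K=1$, the graph $H^\eps$ is bond percolation with parameter $(1-\eps)p$. Let $p_c$ be the infimum of the supercritical parameters. The two theorems give
\begin{equation}\label{eq:threshold}
\boxed{\;p<p_c:\ \text{weak recovery is impossible};\qquad p>p_c:\ \text{it takes polynomial time}.\;}
\end{equation}
For $K\ge2$, the inliers of one community form a site--bond percolation with parameters $(1/K,p)$. If it is not supercritical, weak recovery is impossible even when all labels are revealed. If some pair $(s,p')$ with $s<1/K$ and $p'<p$ is supercritical, weak recovery takes polynomial time for every fixed $\eta>0$.

\paragraph{Proof strategy.}
Consider $K=1$. Suppose that we repeatedly contract all inlier cycles of length $O(\eps^{-1}\log n)$. What remains has large girth, so a slight thinning destroys all of its cycles. Short cycles in contracted graphs therefore capture all the cycles of the thinned graph.

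The difficulty is to find them. Contraction creates nodes of large degree, even if $G$ has bounded degree, so there can be $n^{\Omega(\log n)}$ candidates. Moreover, the remaining edges are no longer independent. For example, two clusters may be joined by many edges, of which exactly one is an inlier.

We therefore hold a small random set of edges in reserve. These edges are used to certify other edges, but they are never contracted. The contraction process is then independent of the reserve, which supplies fresh randomness in every round. To certify an edge, we simulate a percolation on the contracted graph, take the shortest path between the endpoints of the edge, and test the resulting cycle. Lemma~\ref{lem:first} shows that this blind guess succeeds with inverse-polynomial probability.

\subsection{Posterior sampling}

Let $K=1$ and $p'=(1-\eps)p$. Let $y'$ be obtained from the data by replacing each measurement, independently with probability $\eps$, by a new Haar element. Then $(g^*,y')$ follows the model with parameter $p'$.

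\begin{theorem}[Posterior sampling]\label{thm:post}
For every graph and every $q\ge1$, an algorithm with running time $n^{O(\gamma)}\mathrm{poly}(q)$ produces $y'$ and assignments $g^{(1)},\dots,g^{(q)}$ with the following property. The law of $(g^*,y',g^{(1)},\dots,g^{(q)})$ is within total variation distance $3/n$ of the law under which, given $y'$, the assignments $g^*,g^{(1)},\dots,g^{(q)}$ are independent draws from the posterior.
\end{theorem}

In particular, every bounded and efficiently computable function of $g^*$ can be estimated in polynomial time at rate $p$ with a mean squared error at most $o(1)$ above the Bayes optimum at rate $p'$.

\subsection{The stochastic block model}

We now take the model of \cite{FZ} with constant degree, an infinite group and independent uniform labels. Two nodes are joined with probability $a/n$ if their labels agree, and with probability $b/n$ otherwise. All edges within communities are inliers, and \emph{no} label is revealed. For $K=2$, weak recovery of the communities means labelling a fraction $1/2+\Omega(1)$ of the nodes correctly with high probability, up to exchanging the labels.

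\begin{theorem}[Block model]\label{thm:sbm}
Fix $K\ge2$ and $a,b>0$ with $a\ne K$.
\begin{itemize}
\item[(a)] If $a>K$, a polynomial-time algorithm finds, with high probability, $\Omega(n)$ nodes of one community together with their group elements up to a common factor. If $a<K$, weak recovery of the group elements is impossible.
\item[(b)] For $K=2$, weak recovery of the communities is possible if and only if
$$a>2\quad\text{or}\quad(a-b)^2>2(a+b),$$
and it then takes polynomial time.
\end{itemize}
\end{theorem}

\subsection{Optimality of the running time}

A \emph{generic} algorithm sees $G$ and holds a list of group elements, which starts with the measurements. It may append constants, products and inverses, and it is told which elements of the list are equal. Its outputs must belong to the list. All other computation is free. The algorithm of Theorem~\ref{thm:upper} is generic.

\begin{theorem}[Generic lower bound]\label{thm:generic}
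Fix $a>1$. Let $K=1$, let $p=p(n)\in[a/n,1]$, and let $G$ be the Erd\H{o}s--R\'enyi graph $G(n,a/(pn))$. Take $\mathcal G=\mathbb Z_M$ with $M$ prime, and put $L=\lfloor\log n/(5\log a)\rfloor$. Every generic algorithm whose list has at most $T$ elements satisfies
$$\EE[\ov(\hat g)^2]\le o(1)+T^2\,(p^L+1/M).$$
\end{theorem}

Take $\eps\le1/2$, $a=(1-\eps)^{-2}$ and $M\ge2^n$. Then $H^\eps$ is supercritical, yet weak recovery requires $T\ge n^{\Omega(\eps^{-1}\log(1/p))}$. If $p\le\eps$, the exponent \eqref{eq:gamma} has this same order. In particular, a generic algorithm cannot run in polynomial time throughout the regime $p\to0$, nor with one fixed exponent for all $\eps$.

\section{Discussions}
\label{sec:disc}

\subsection{Existing approaches and their limits}

On a random graph of mean degree $d$, the spectral threshold is $dp^2=1$, whereas \eqref{eq:threshold} reads $dp=1$. The guarantees of \cite{LS,LSL} for random outliers concern Erd\H{o}s--R\'enyi graphs, and with cycles of fixed length they need the degree to be a power of $n$. We know of no earlier efficient algorithm that reaches the weak recovery threshold on general graphs for an infinite group.

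On the sparse SBM, listing all cycles of logarithmic length is already efficient, and this is how we prove Theorem~\ref{thm:sbm}. On a general graph the relevant cycles can have polynomial length, so that argument does not apply.

\subsection{Noise and finite groups}

The algorithm uses the measurements only to test cycles and to multiply along paths. This makes it insensitive to several features of the model.

\begin{proposition}\label{prop:robust}
Let $\mathcal G$ be any group with a bi-invariant metric, let $g^*$ be arbitrary, and let the edges be clean independently with unknown probabilities $p_e\ge p$. Let an adversary move each inlier measurement by a distance at most $\rho$. Suppose that, given $g^*$, the labels, the revealed nodes and the clean edges, the outliers are independent, and each lies in any given ball of radius $2n\rho$ with probability at most $\beta$. Then Theorem~\ref{thm:upper} holds with $2/n$ replaced by $2/n+\beta n^{O(\gamma)}$, where $\ov$ counts the nodes that are correct to within $n\rho$.
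\end{proposition}

This covers $\mathrm{SO}(d)$ with inlier noise $n^{-C\gamma}$, for a large absolute constant $C$. With $\rho=0$ it covers finite groups of order at least $n^{C\gamma}$, such as the permutations of $C\gamma\log n$ points. Some restriction of this kind is necessary. For $\mathrm{SO}(2)$ with fixed smooth noise, synchronization fails on the planar grid \cite{AMMSS}. For $\mathbb Z_2$ on sparse random graphs, it fails when $dp^2<1$ \cite{LMX}.

\subsection{Future works}

\begin{enumerate}
\item We do not know whether the revealed labels can be dispensed with for $K\ge2$ on arbitrary graphs. Without them, testing all short cycles in Step~3 below still gives Theorem~\ref{thm:upper}(a), in time $n^{O(\eps^{-1}\log n)}$.
\item Theorem~\ref{thm:generic} does not cover algorithms that use the representation of the group elements. Proving hardness as $p\to0$ for a concrete group such as $\mathrm{SO}(3)$ is open.
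\item It would be useful to have a practical algorithm with the guarantee \eqref{eq:threshold}.
\end{enumerate}

\section{Proof Preliminaries}
\label{sec:tools}

\subsection{Cycle tests}

A cycle \emph{passes the test} if the product of the measurements around it is the identity. A cycle contained in $H$ always passes. The product around any other cycle contains an independent Haar factor, so that cycle passes with probability zero. Hence, almost surely, the test decides whether a cycle is contained in $H$. We treat it as an oracle for this question from now on.

\begin{proof}[Proof of Proposition~\ref{prop:robust}, given the proof of Theorem~\ref{thm:upper}]
Accept a cycle if its product is within $n\rho$ of the identity. By bi-invariance, every cycle in $H$ is accepted, and products along inlier paths are accurate to within $n\rho$.

Now run the algorithm with a perfect oracle. The $n^{O(\gamma)}$ cycles it tests do not depend on the outlier values. Suppose that one of them contains an outlier $e$ and is accepted. Replace its inlier measurements by the exact ones. The product is then within $2n\rho$ of the identity. Given the other outliers, this confines $g_e$ to a ball of radius $2n\rho$. So the real run differs from the perfect run with probability at most $\beta n^{O(\gamma)}$. Finally, Section~\ref{sec:pfupper} uses only a lower bound on the probability that an edge is clean.
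\end{proof}

\subsection{Bridges}

\begin{lemma}\label{lem:bridge}
The law of the measurements, given $G$, $H$ and the labels, depends only on $G$ and $B(H)$.
\end{lemma}

\begin{proof}
Let $e=uv$ be a bridge of $H$. Multiply $g_w^*$ on the right by an independent Haar element $h$, for every $w$ in the component of $u$ in $H-e$. This preserves the law of $g^*$ and changes no measurement except $g_{uv}$. The latter becomes $g_u^*h(g_v^*)^{-1}$, which is a Haar element independent of the other measurements. So $H$ and $H-e$ give the same law. Now remove the bridges one at a time.
\end{proof}

\subsection{The first member in a random set}

Consider a family of subsets of a finite set $\Omega$, totally ordered so that smaller sets come first. For $Y\subseteq\Omega$, let $\phi(Y)$ be the first member contained in $Y$, if there is one. Let $X,X'$ be independent random subsets of $\Omega$, each containing every element independently with probability $r\in(0,1)$. Put
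$$\mu(P):=\PP(\phi(X)=P).$$

\begin{lemma}\label{lem:first}
Let $S\subseteq\Omega$ be any set that contains a member of size at most $L$. For every $\delta>0$,
$$\PP\Big(\mu\big(\phi(S\cup X\cup X')\big)<\delta\,(r/2)^L\Big)\le\delta .$$
\end{lemma}

The point is that $\mu$ does not depend on $S$, so it can be sampled without knowing $S$.

\begin{proof}
The set $\phi(S\cup X\cup X')$ exists and has size at most $L$. Fix a member $P$ with $|P|\le L$. If $\phi(S\cup X\cup X')=P$, then the following three events occur:
\begin{itemize}
\item[$A_1$:] $P\setminus S\subseteq X\cup X'$;
\item[$A_2$:] no member preceding $P$ is contained in $S\cup X\cup P$;
\item[$A_3$:] no member preceding $P$ is contained in $X'\cup P$.
\end{itemize}
They depend on $(X\cap P,X'\cap P)$, on $X\setminus P$ and on $X'\setminus P$ respectively, so they are independent. Moreover,
$$\PP(A_1)\le(2r)^{|P\setminus S|},\qquad \PP(\phi(S\cup X)=P)=r^{|P\setminus S|}\,\PP(A_2),\qquad \mu(P)=r^{|P|}\,\PP(A_3).$$
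It follows that
$$\PP(\phi(S\cup X\cup X')=P)\le(2/r)^L\,\mu(P)\,\PP(\phi(S\cup X)=P).$$
Sum over the members $P$ with $\mu(P)<\delta(r/2)^L$. The last factors add up to at most one.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}
\label{sec:pfupper}

The algorithm draws independent uniform numbers $t_x\in[0,1]$ for all $x\in V\cup E$, except that $t_v=0$ for all nodes when $K=1$. We realize $H^s$ as the set of inliers $e=uv$ with $t_e,t_u,t_v\le1-s$. Put
$$J:=H^{\eps/2},\qquad \ell:=\lceil6\eps^{-1}\log n\rceil,\qquad r:=\frac{p\eps}{4K}.$$
Then $H^\eps\subseteq J$ and $\log(2/r)=\eps\eta\gamma$. The nodes and edges with $t_x>1-\eps/2$ form the reserve. The proof has four steps.

\subsection{Step 1: An ideal contraction process}

Let $F_0=\emptyset$. Let $F_{k+1}$ consist of $F_k$ and all edges that lie on a cycle of $J/F_k$ with at most $2\ell$ edges. The sequence stabilizes after at most $|E|$ rounds at a set $F_\infty\subseteq J$, and every cycle of $J/F_\infty$ has more than $2\ell$ edges. Consequently,
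\begin{equation}\label{eq:unique}
\text{two vertices of $J/F_\infty$ are joined by at most one path with at most $\ell$ edges.}
\end{equation}

Given $J$, the numbers $t_e$ with $e\in J$ are independent and uniform on $[0,1-\eps/2]$. Since $(1-\eps)/(1-\eps/2)\le e^{-\eps/2}$, every $Q\subseteq J$ satisfies
\begin{equation}\label{eq:survive}
\PP(Q\subseteq H^\eps\mid J)\le e^{-\eps|Q|/2}.
\end{equation}

\begin{lemma}\label{lem:girth}
Let $\mathcal A$ be the event that no path of $J/F_\infty$ with $\ell$ edges is contained in $H^\eps$. Then $\PP(\mathcal A)\ge1-1/(2n)$. On $\mathcal A$, every cycle of $H^\eps$ is contained in $F_\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:unique} there are at most $n^2/2$ such paths. By \eqref{eq:survive} each is contained in $H^\eps$ with conditional probability at most $n^{-3}$.

Let $C$ be a cycle of $H^\eps$ that is not contained in $F_\infty$. Then $C\setminus F_\infty$ is a nonempty closed trail in $J/F_\infty$, so it contains a cycle of that multigraph. This cycle has more than $2\ell$ edges, and hence contains a path with $\ell$ edges. So $\mathcal A$ fails.
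\end{proof}

\subsection{Step 2: Guessing an inlier path}

For a label $c$, define
$$W_c:=\{v:\kappa_v^*=c,\ t_v\le1-\eps/2\},\qquad E':=\{e:\ e\text{ is clean},\ t_e\le1-\eps/2\}.$$
Let $J_c$ be the set of edges of $E'$ with both ends in $W_c$. Then $J$ is the node-disjoint union of the graphs $J_c$, and the contraction process acts on each of them separately. Therefore
\begin{equation}\label{eq:meas}
\text{all the sets $F_k\cap J_c$ are determined by }\mathcal D_c:=(W_c,E').
\end{equation}
Let $R_c$ be the set of revealed nodes in $W_c$. The algorithm knows $R_c$.

We define a randomized procedure $\Guess(F,c,u,v,e)$. Its inputs are a set $F$ of inliers, a label $c$, two nodes $u\ne v$, and an optional forbidden edge $e\notin F$.
\begin{enumerate}
\item Call a cluster of $F$ \emph{anchored} if it meets $R_c$. Form $\Gamma$ from $G-e$ by contracting each anchored cluster to a point and discarding loops.
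\item The \emph{items} are the edges of $\Gamma$ and the nodes outside the anchored clusters. Identify each path of $\Gamma$ with the set of items on it. Order the paths between the images of $u$ and $v$ by their number of items, breaking ties lexicographically.
\item Keep each item independently with probability $r$. Find the first path all of whose items are kept. If there is none, return nothing.
\item Extend this path to a path from $u$ to $v$ in $G-e$, using edges of $F$ inside the anchored clusters, and return it.
\end{enumerate}
The procedure takes polynomial time. Indeed, if there are $m$ items, give the $i$th item the weight $2^m+2^{i-1}$; the first path is then the unique shortest path. When $K=1$, every cluster is anchored and the items are just edges.

Call an item \emph{live} if it is a clean edge or a node with label $c$. All nodes of an anchored cluster have label $c$. So a path of live items extends to a path of inliers.

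\begin{lemma}\label{lem:guess}
Fix $c$, $0\le k\le\infty$, $j\ge0$ and $\delta\in(0,1)$, and condition on $\mathcal D_c$. Let $u,v\in W_c$ be distinct, and let the forbidden edge $e$, if any, lie in $J_c\setminus F_k$. Suppose that the clusters of $u$ and $v$ are joined in $J/F_k$ by a path with at most $j$ edges that avoids $e$. Then the following holds with conditional probability at least $1-2\delta$. A call $\Guess(F_k,c,u,v,e)$ returns a path of inliers with probability, over its own coins, at least
$$\theta(j,\delta):=\delta\exp\!\big(-5\eps\gamma\,(j+1+\log(1/\delta))\big).$$
\end{lemma}

\begin{proof}
By \eqref{eq:meas}, we may choose such a path as a function of $\mathcal D_c$. It visits distinct clusters $U_0,\dots,U_i\subseteq W_c$, with $i\le j$. Let $Z$ be the total number of nodes in those among them that are not anchored. Given $\mathcal D_c$, these clusters are independently non-anchored, with probabilities $(1-\eta)^{|U_s|}$. Hence
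$$\EE\big[e^{\eta Z/2}\mid\mathcal D_c\big]\le\prod_{s=0}^i\Big(1+e^{\eta|U_s|/2}(1-\eta)^{|U_s|}\Big)\le2^{j+1}.$$
By Markov's inequality, $Z\le\frac2\eta(j+1+\log(1/\delta))$ with probability at least $1-\delta$. Assume that this bound holds. Route the path through each non-anchored cluster along edges of $F_k$. This gives a path of $\Gamma$ whose items all lie in $W_c\cup E'$. Its number of items is at most
$$j+2Z\le L:=\tfrac5\eta\big(j+1+\log(1/\delta)\big).$$

Now condition on $R_c$ as well. By \eqref{eq:meas}, this determines $\Gamma$. Let $S$ be the set of items that lie in $W_c\cup E'$; they are all live. About any other item we have learned only that it is not in $W_c$, or not in $E'$. These other items are therefore live independently of one another. A node outside $W_c$ is live with conditional probability at least
$$\PP(\kappa_v^*=c,\ t_v>1-\eps/2)=\eps/(2K)\ge2r;$$
for $K=1$ there is no such node. Likewise, an edge outside $E'$ is live with conditional probability at least $p\eps/2\ge2r$.

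We can thus couple the set of live items with sets $X,X'$ as in Lemma~\ref{lem:first}, so that it contains $S\cup X\cup X'$. By that lemma, with probability at least $1-\delta$, there is a path $P$ of live items with
$$\mu(P)\ge\delta(r/2)^L=\theta(j,\delta).$$
Finally, $\mu(P)$ is exactly the probability that $\Guess$ selects $P$.
\end{proof}

\subsection{Step 3: Following the ideal process}

Let $N=\lceil n^{88\gamma}\rceil$. The algorithm starts with $F=\emptyset$ and repeats the following round until $F$ stops changing.
\begin{enumerate}
\item For each edge $e=uv\notin F$ with $t_e,t_u,t_v\le1-\eps/2$, and each label $c$, call $\Guess(F,c,u,v,e)$ independently $N$ times. Test the cycle formed by $e$ and each returned path. Let $A$ be the set of edges $e$ for which some test is passed.
\item Add to $F$ the edges of $A$ that lie on a cycle of $(A\cup F)/F$ with at most $2\ell$ edges.
\end{enumerate}
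The second part is a breadth-first search. There are at most $|E|+1$ rounds and $K\le e^\gamma$, so the running time is $n^{O(\gamma)}$.

\begin{lemma}\label{lem:follow}
With probability at least $1-3/(2n)$, the algorithm ends with $F=F_\infty$.
\end{lemma}

\begin{proof}
Draw the coins of all calls in advance. Consider an edge $e=uv\in F_{k+1}\setminus F_k$, and let $c$ be the label of its endpoints. Call $e$ \emph{missed} if none of its $N$ calls with label $c$ in round $k+1$, when applied to the ideal set $F_k$, returns a path of inliers.

Condition on $\mathcal D_c$, which determines the edges of $F_\infty\cap J_c$ and the rounds in which they are added. Lemma~\ref{lem:guess} applies to $e$ with $j=2\ell-1$ and $\delta=n^{-3}$. Since $\eps(2\ell+3\log n)\le17\log n$,
$$\theta(j,\delta)\ge n^{-3-85\gamma}\ge n^{-87\gamma}.$$
So $e$ is missed with conditional probability at most $2n^{-3}+\exp(-n^\gamma)\le3n^{-3}$. Summing over $c$ and $e$, some edge is missed with probability at most $3n^{-3}\,\EE|F_\infty|\le3/(2n)$.

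Suppose that no edge is missed and that $F=F_k$ at the start of round $k+1$. An edge on a cycle that passes the test is an inlier. Hence
$$F_{k+1}\setminus F_k\subseteq A\subseteq J\setminus F_k .$$
Every cycle of $J/F_k$ with at most $2\ell$ edges lies in $F_{k+1}\setminus F_k$. So $(A\cup F_k)/F_k$ and $J/F_k$ have the same cycles with at most $2\ell$ edges, and the round ends with $F=F_{k+1}$. The lemma follows by induction.
\end{proof}

The algorithm knows $F\cap H^\eps$, because $F\subseteq H$ and it drew the numbers $t_x$ itself. It outputs $B(F\cap H^\eps)$. By Lemmas~\ref{lem:girth} and~\ref{lem:follow}, this equals $B(H^\eps)$ with probability at least $1-2/n$. This proves (a).

\subsection{Step 4: Crossing the bridges}

A giant component may consist mostly of bridges, so (b) needs one more argument. Choose a node $o$ and a label $c$ uniformly at random, and set $\hat g_o$ to the identity. For each $v\ne o$, call $\Guess(F,c,v,o)$ once, with no forbidden edge. Let $\hat g_v$ be the product of the measurements along the returned path, or the identity if nothing is returned. If the path consists of inliers, then $\hat g_v=g_v^*(g_o^*)^{-1}$.

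Fix $v\ne o$ and write $\tau=\tau_{vo}^\eps$. We claim that
\begin{equation}\label{eq:pair}
\PP\big(\hat g_v=g_v^*(g_o^*)^{-1}\big)\ge(\tau/4)^{27\gamma}-2/n .
\end{equation}
This is trivial if $\tau<2/n$, so assume that $\tau\ge2/n$.

Let $D$ be the distance in $J/F_\infty$ between the clusters of $v$ and $o$, and let $j=\lceil2\eps^{-1}\log(4/\tau)\rceil$. Suppose that $v$ and $o$ are connected in $H^\eps$ and that $\mathcal A$ holds. Then their clusters are joined by a path contained in $H^\eps$ with fewer than $\ell$ edges. By \eqref{eq:unique}, this path is determined by $J$ and has exactly $D$ edges. So \eqref{eq:survive} gives
$$\tau\le\PP(D\le j)+e^{-\eps j/2}+\frac1{2n},\qquad\text{and hence}\qquad\PP(D\le j)\ge\frac\tau2 .$$

If $D\le j$, then $v$ and $o$ lie in the same set $W_{c'}$. The event $\{D\le j,\ o\in W_{c'}\}$ is determined by $\mathcal D_{c'}$, and we choose $c=c'$ with probability $1/K$. Apply Lemma~\ref{lem:guess} with $\delta=1/4$, noting that $\eps(j+1+\log4)\le5\log(4/\tau)$. A call made with $F_\infty$ then returns a path of inliers with probability at least
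$$\frac\tau2\cdot\frac1K\cdot\frac12\cdot\frac14\Big(\frac\tau4\Big)^{25\gamma}\ge\Big(\frac\tau4\Big)^{27\gamma},$$
where we used $4K\le e^\gamma$ and $\tau/4\le1/e$. Together with Lemma~\ref{lem:follow}, this proves \eqref{eq:pair}.

The bound \eqref{eq:pair} also holds for $v=o$. Averaging it over $v$ and $o$ and applying Jensen's inequality gives (b). \qed

\section{Proof of Theorem~\ref{thm:lower}}

If $\hat g_u=g_u^*h$ and $\hat g_v=g_v^*h$, then $\hat g_u\hat g_v^{-1}=g_u^*(g_v^*)^{-1}$. Therefore
\begin{equation}\label{eq:ovpairs}
\EE[\ov(\hat g)^2]\le\frac1{n^2}\sum_{u,v}\PP\big(\hat g_u\hat g_v^{-1}=g_u^*(g_v^*)^{-1}\big).
\end{equation}
Condition on $H$ and the labels, and suppose that $u$ and $v$ lie in different components of $H$. Multiply $g^*$ on the right by an independent Haar element on the component of $u$. This changes neither the law of $g^*$ nor the measurements. So $g_u^*(g_v^*)^{-1}$ is Haar distributed given the data, and it equals the estimate with probability zero. Each term in \eqref{eq:ovpairs} is thus at most $\tau^0_{uv}$. \qed

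\section{Proof of Theorem~\ref{thm:post}}

Form $y'$ by resampling the measurements on the edges with $t_e>1-\eps$. The inlier set of $y'$ is $H':=H^\eps$, a bond percolation with parameter $p'$. Let $B=B(H')$. Almost surely, $B$ is the union of the cycles that pass the test in $y'$, so it is a function of $y'$. By Lemma~\ref{lem:bridge}, $H'$ and $y'$ are conditionally independent given $B$.

The edge sets whose union of cycles is $B$ are exactly the sets $B\cup S$, where $S$ is a forest of $E/B$. Hence
\begin{equation}\label{eq:forest}
\PP(H'=B\cup S\mid y')\ \propto\ \Big(\frac{p'}{1-p'}\Big)^{|S|},\qquad S\text{ a forest of }E/B .
\end{equation}

Given $H'$, choose a root in each of its components. The values of $g^*$ at the roots are independent Haar elements. They are independent of the ratios within the components, and therefore of $y'$. Every other value is obtained from its root by multiplying measurements along a path in $H'$. So a sample of \eqref{eq:forest} yields a sample from the posterior of $g^*$.

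We use the following theorem of Anari, Liu, Oveis Gharan, Vinzant and Vuong \cite{ALOVV}. Given a graph with $m$ edges and weights $w_e\ge0$, one can sample a forest in time $O(m\log m\log(m/\xi))$ whose law is within total variation distance $\xi$ of the law proportional to $\prod_{e\in S}w_e$. Parallel edges can be merged by adding their weights.

Compute $B$ by Theorem~\ref{thm:upper}(a), and draw $q$ independent forests with $\xi=1/(nq)$. The total error is at most $2/n+1/n$. \qed

\section{Proof of Theorem~\ref{thm:sbm}}

We use three known facts.
\begin{itemize}
\item[(F1)] If $s\pi\to\lambda>1$, then with high probability $G(s,\pi)$ has a cycle of length $\Omega(s)$ \cite{AKS}, and all its components have diameter $O(\log s)$ \cite{CL}. If $s\pi\to\lambda<1$, all its components have $O(\log s)$ nodes with high probability.
\item[(F2)] For $K=2$ and $(a-b)^2>2(a+b)$, the communities can be weakly recovered from $G$ in polynomial time \cite{Mas,MNS2}.
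\item[(F3)] For $K=2$ and $(a-b)^2\le2(a+b)$, the fraction of nodes labelled correctly by any estimator based on $G$ tends to $1/2$ in probability \cite{MNS1}.
\end{itemize}
Given the labels, the inliers of each community form an Erd\H{o}s--R\'enyi graph whose mean degree tends to $a/K$.

\subsection{Case 1: $a>K$}

By (F1), with high probability all components of $H$ have diameter at most $D=C\log n$, where $C$ depends on $a$ and $K$. The fundamental cycles of a breadth-first forest of $H$ then have at most $2D+1$ edges. They generate the cycle space, so they cover $B(H)$.

The expected number of paths of $G$ with $j$ edges is at most $n\max(a,b)^j$. So with high probability we can list and test all cycles of $G$ with at most $2D+1$ edges in polynomial time. This yields $B(H)$. By (F1), its largest component has $\Omega(n)$ nodes. That component lies in one community, and its measurements give its group elements up to a common factor.

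For $K=2$, give this component one label, and label the other nodes at random. This achieves weak recovery of the communities.

\subsection{Case 2: $a<K$}

By (F1) we have $\bar\tau^0\to0$. The proof of Theorem~\ref{thm:lower} applies unchanged, which completes (a). By (F2), it remains to rule out recovery of the communities when $K=2$ and $(a-b)^2\le2(a+b)$.

Suppose that, for infinitely many $n$, some estimator is correct on a fraction of the nodes that differs from $1/2$ by at least $\xi$, with probability at least $3\xi$. The expected number of $j$-cycles in $H$ is at most $(a/2)^j$. So there is a constant $k$ such that $H$ has no cycle longer than $k$ with probability at least $1-\xi$. There is also a constant $N$ such that $G$ has at most $N$ cycles of length at most $k$ with probability at least $1-\xi$.

Given only $G$, keep each of its cycles of length at most $k$ with probability $1/2$, and use their union as a guess for $B(H)$. When the two events above hold, the guess is correct with probability at least $2^{-N}$. By Lemma~\ref{lem:bridge}, a correct guess lets us simulate the measurements with their true conditional law. Running the estimator on the simulated data therefore succeeds with probability at least $\xi2^{-N}$. This contradicts (F3). \qed

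\section{Proof of Theorem~\ref{thm:generic}}
\label{sec:pfgeneric}

We write the group additively and fix the coins of the algorithm. By \eqref{eq:ovpairs}, it suffices to bound the probability that $\hat g_u-\hat g_v=g_u^*-g_v^*$ for fixed nodes $u\ne v$. Note that $H$ has the law of $G(n,a/n)$. Call a cycle \emph{short} if it has at most $L$ edges, and let $R$ be the union of the short cycles of $H$.

\subsection{Step 1: Short cycles are far apart}

Let $\mathcal S$ be the event that both of the following hold.
\begin{itemize}
\item[(1)] No connected subgraph of $H$ with at most $3L$ edges contains two distinct cycles.
\item[(2)] In $H$, the node $u$ is at distance more than $L$ from $v$ and from every short cycle.
\end{itemize}
If (1) fails, then for some $j\le3L$, $H$ contains a path on $j-1$ nodes with an extra edge from each end to a node of the path. The expected number of these is at most $j^2a^j/n$. If (2) fails, then for some $j\le2L$, $H$ contains a subgraph with $j$ edges that is either a path from $u$ to $v$, or a path from $u$ with an extra edge from its end to a node of the path. The expected number of these is at most $(j+1)a^j/n$. Since $a^{3L}\le n^{3/5}$, we get $\PP(\mathcal S)=1-o(1)$.

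On $\mathcal S$, every cycle of $H$ that is not contained in $R$ has more than $L$ edges outside $R$. This is clear if it meets no short cycle. Otherwise it contains a segment of edges outside $R$ whose two ends lie on short cycles, and this segment has more than $L$ edges by (1). Likewise, by (2), every path from $u$ to $v$ in $H$ has more than $L$ edges outside $R$.

Now condition on $G$ and $R$. The set $H\setminus R$ is then a percolation with parameter $p$, conditioned on the decreasing event that it completes no further short cycle. By Harris's inequality,
\begin{equation}\label{eq:harris}
\PP(Z\subseteq H\mid G,R)\le p^{|Z|}\qquad\text{for all }Z\subseteq E\setminus R .
\end{equation}

\subsection{Step 2: A reference run}

Orient the edges, and let $y\in\mathbb Z_M^E$ be the vector of measurements. Every element of the list is an affine form $\langle z,y\rangle+z_0$. Given $G$ and $H$, the value $\langle z,y\rangle$ is zero if $z$ is a circulation supported in $H$. Otherwise it is uniform on $\mathbb Z_M$, since $M$ is prime.

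In the \emph{reference run}, two elements are declared equal exactly when their constant terms agree and the difference of their coefficient vectors is a circulation supported in $R$. This run is a function of $G$ and $R$.

The real run agrees with the reference run unless some pair of forms in the latter takes equal values, although the difference $z$ of its coefficient vectors is not a circulation supported in $R$. Fix such a pair. If $z$ is not a circulation supported in $H$, the two values agree with probability $1/M$. If $z$ is a circulation supported in $H$, its support has no bridges, so it contains a cycle that is not contained in $R$. On $\mathcal S$, the support of $z$ then has more than $L$ edges outside $R$, all of them in $H$. By \eqref{eq:harris}, this has probability at most $p^L$.

Finally, let $z$ be the coefficient vector of $\hat g_u-\hat g_v$ in the reference run. The estimate is correct with probability $1/M$, unless $z$ is a unit flow from $u$ to $v$ supported in $H$. The support of such a flow contains a path from $u$ to $v$. So this event, intersected with $\mathcal S$, again has probability at most $p^L$. Altogether, the success probability is at most
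$$\PP(\mathcal S^c)+\Big(\binom T2+1\Big)\Big(p^L+\frac1M\Big)\le o(1)+T^2\Big(p^L+\frac1M\Big).$$
This proves the theorem. \qed

\end{document}
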